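\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Zb}{\overline{\Z}_8}
\newcommand{\tr}{\mathsf{T}}
\newcommand{\Podd}{P_{\mathrm{odd}}}
\newcommand{\Peven}{P_{\mathrm{even}}}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}[theo]
\numberwithin{equation}{section}

\title{Monoid of linkings and telescoping sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A linking on a finite abelian $2$-group is classified by a table of ranks and
arguments of Gauss sums. Deloup determined which tables occur, by an induction
in which the linking under construction is repeatedly corrected. We give a
short, self-contained proof of his theorem. Each infinite entry of the table is
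replaced by two finite ones, and the homogeneous summands are read off as
differences. A telescoping sum then shows that the result has the required
invariants. The same proof applies to quadratic forms.

\medskip\noindent
\textsc{R\'esum\'e.}
Nous donnons une d\'emonstration courte du th\'eor\`eme de Deloup
caract\'erisant les tableaux d'invariants des enlacements sur les $2$-groupes.
Chaque signature infinie est remplac\'ee par deux valeurs finies, les facteurs
homog\`enes s'en d\'eduisent par diff\'erence, et une somme t\'elescopique
permet de conclure. L'argument vaut aussi pour les formes quadratiques.
\end{abstract}

\maketitle

\section{Introduction}

By a \emph{linking} we mean a nondegenerate symmetric bilinear map
$\lambda\colon G\times G\to\Q/\Z$, where $G$ is a finite abelian group. The
standard example lives on the torsion of the first homology group of a closed
oriented $3$-manifold. Invariants of linkings were found by Seifert
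\cite{Seifert} and Burger \cite{Burger}. Wall \cite{Wall} gave generators for
the monoid of linkings under orthogonal sum, Kawauchi and Kojima \cite{KK}
completed its presentation, and Miranda \cite{Mi} obtained a normal form on
$2$-groups.

The prime $2$ is the delicate one. There a linking is determined by a
\emph{table}, whose $k$th column holds a rank and a signature in
$\Z/8\Z\cup\{\infty\}$. Deloup \cite[Th\'eor\`eme~2]{De} showed that four
explicit conditions characterize the tables that occur; the result was
announced in \cite{DeR}. It underlies his criterion for orthogonal summands
and his applications to degree one maps onto lens spaces.

Deloup's proof \cite[\S6.2]{De}, the only one we know of, realizes a table by
descending induction on its columns. When the new signature comes out wrong, a
summand built at one of the two preceding steps is altered. The choice of
alteration leads to three cases, the last of which branches several more
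times, and one branch calls on the relations of \cite{KK} between generators.

The proof given here has no induction on the table and no corrections. The
summand of exponent $2^l$ contributes to the finite signatures through two
residues $p_l,t_l$ modulo $8$, according to the formula
$\sigma_k=p_{k+1}+t_{k+2}+p_{k+3}+\cdots$. We give the $k$th column two finite
values $u_k,v_k$, both equal to its signature when that is finite, and put
\[
p_l=u_{l-1}-v_{l+1},\qquad t_l=v_l-u_l .
\]
The formula then telescopes to $u_k$. Once residues modulo $4$ are fixed, the
pairs $(u_{l-1},v_{l+1})$ can be chosen independently of one another. Deloup's
conditions say exactly that the residues exist and that each pair can be
chosen. No relation between generators and no classification theorem is used.

The three preliminary lemmas are classical, and we prove them in full.
Lemma~\ref{lem:split} is a weak form of Wall's decomposition \cite{Wall}, with
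the usual argument (compare \cite[\S3]{AGM}). Lemma~\ref{lem:gauss} is the
computation of \cite[Corollary~2.2]{KK}, done by the standard two-step
recursion for Gauss sums (compare \cite[\S3]{BJ}). In the language of Conway
and Sloane \cite[Ch.~15]{CS}, $t_l$ is the oddity of a Jordan constituent,
$p_l-t_l$ records its sign, and Lemma~\ref{lem:range} restates their existence
conditions for one constituent. The freedom described in that lemma is also
what Deloup's alterations exploit. Our contribution is the way the summands
are assembled in \S\ref{subsec:proof}.

\medskip\noindent
\textbf{Plan of the paper.}
\S\ref{sec:comb} defines the invariants and states Deloup's theorem
(Theorem~\ref{th:main}). \S\ref{sec:quad} states its version for quadratic
forms (Theorem~\ref{th:quad}). Both are proved in \S\ref{sec:proofs}.

\section{A combinatorial presentation of the monoid of linkings}
\label{sec:comb}

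\subsection{The system of invariants}

From now on $G$ is a finite abelian $2$-group. Write $e(z)=\exp(2\pi iz)$ and
$\N^\times=\{1,2,\dots\}$. Let $\Zb=\Z/8\Z\cup\{\infty\}$, where $\infty$ is
absorbing for addition. For a linking $\lambda$ on $G$ and $k\geq1$, let
$\rho_k(\lambda)$ be the number of factors of order $2^k$ in a cyclic
decomposition of $G$, and let
\[
\Gamma_k(\lambda)=\sum_{x\in G}e\bigl(2^{k-1}\lambda(x,x)\bigr).
\]
The \emph{signature} $\sigma_k(\lambda)\in\Zb$ is $\infty$ if
$\Gamma_k(\lambda)=0$. Otherwise it is defined by
$\Gamma_k(\lambda)=|\Gamma_k(\lambda)|\,e(\sigma_k(\lambda)/8)$; the proof of
Lemma~\ref{lem:gauss} shows that it lies in $\Z/8\Z$. Since $\Gamma_k$ is
multiplicative under orthogonal sums, $\sigma_k$ is additive, as is $\rho_k$.

The following result is needed only for Corollary~\ref{cor:monoid}.

\begin{prop}[{\cite[Theorem~4.1]{KK}}]\label{prop:KK}
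Two linkings on $2$-groups are isomorphic if and only if they have the same
$\rho_k$ and $\sigma_k$ for every $k\geq1$.
\end{prop}

\subsection{The monoid of linkings}

A \emph{table} is a map $T=(r,s)\colon\N^\times\to\N\times\Zb$. It is
\emph{finite} if $T(k)=(0,0)$ for all large $k$. It is \emph{admissible} if
some linking $\lambda$ on a $2$-group has $\rho_k(\lambda)=r(k)$ and
$\sigma_k(\lambda)=s(k)$ for all $k$. An index $k$ is \emph{regular} if
$r(k)=0$ or $s(k)\neq\infty$, and \emph{singular} otherwise. Following
\cite{De}, we say that an interval of indices has type
\begin{itemize}
\item $\mathrm T_0$ if it has an odd number of elements and $r$ vanishes on it;
\item $\mathrm T_1$ if it is a single index $l$ with $T(l)=(1,\infty)$;
\item $\mathrm T_2$ if it is a single index $l$ with $T(l)=(2,\infty)$;
\item $\mathrm T_3$ if it has an odd number of elements, all regular.
\end{itemize}

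\begin{theo}[Deloup]\label{th:main}
A finite table $T=(r,s)$ is admissible if and only if it satisfies the
following four conditions.
\begin{enumerate}
\item[$(1)$] If $m$ is regular, then $r(m)$ is even.
\item[$(2)$] If $m$ is regular, then $s(m)\equiv\sum_{l>m}r(l)\pmod 2$; in
particular $s(m)\neq\infty$.
\item[$(3)$] If $m$ and $m+1$ are regular, then
$s(m)+s(m+1)\equiv2\sum_{l>m+1}r(l)\pmod 4$.
\item[$(4)$] If $m<n$ are regular and $\{m+1,\dots,n-1\}$ has one of the four
types, then $s(m)-s(n)$ takes one of the values listed under that type:
\[
\begin{array}{|c||c|c|c|c|}\hline
\text{type}&\mathrm T_0&\mathrm T_1&\mathrm T_2&\mathrm T_3\\ \hline
s(m)-s(n)&0&\pm1&0,\ \pm2&0,\ 4\\ \hline
\end{array}
\]
\end{enumerate}
\end{theo}

With Proposition~\ref{prop:KK}, this gives the presentation of \cite{De}.

\begin{cor}\label{cor:monoid}
The map $(\rho,\sigma)$ identifies the monoid of isomorphism classes of
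linkings on $2$-groups with the additive monoid of finite tables satisfying
$(1)$--$(4)$.
\end{cor}

\section{The monoid of quadratic forms}\label{sec:quad}

A \emph{quadratic form} is a map $q\colon G\to\Q/\Z$ such that
$q(nx)=n^2q(x)$ for $n\in\Z$ and $\lambda_q(x,y)=q(x+y)-q(x)-q(y)$ is a
linking. Its table is that of $\lambda_q$ with an extra column of index $0$.
That column holds the rank $0$ and the signature $\sigma_0(q)$, defined as
above from the sum $\sum_{x\in G}e(q(x))$. The realization part of
\cite[Th\'eor\`eme~5]{De} reads as follows.

\begin{theo}[Deloup]\label{th:quad}
A finite table $(r,s)\colon\N\to\N\times\Zb$ with $r(0)=0$ is the table of a
quadratic form on a $2$-group if and only if it satisfies $(1)$--$(4)$, the
regular index $0$ being included.
\end{theo}

\section{Proofs of Theorems \ref{th:main} and \ref{th:quad}}
\label{sec:proofs}

\subsection{Preliminary results}

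An \emph{elementary linking of level $l\geq1$} is the pairing
$(x,y)\mapsto2^{-l}x^\tr My$ on $(\Z/2^l\Z)^d$, given together with an integer
matrix $M$ of one of the two shapes below. We attach to it two residues
$p,t\in\Z/8\Z$:
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{|l||c|c|c|}\hline
&M&p&t\\ \hline
\text{cyclic }(d=1)&(a),\ a\text{ odd}&(-1)^{(a-1)/2}&a\\ \hline
\text{binary }(d=2)&
\left(\begin{smallmatrix}2a&b\\ b&2c\end{smallmatrix}\right),\ b\text{ odd}
&4ac&0\\ \hline
\end{array}
\]
A \emph{block of level $l$} is an orthogonal sum, possibly empty, of
elementary linkings of level $l$. Its rank and its pair $(p,t)$ are obtained
by adding the numbers $d$ and the pairs $(p,t)$ of the summands. It is
\emph{odd} if one of the summands is cyclic, and \emph{even} otherwise.
Inspection of the two shapes shows that every block satisfies
\begin{equation}\label{eq:cong}
t\equiv p\pmod4,\qquad p\equiv\text{rank}\pmod2 .
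\end{equation}

\begin{lem}\label{lem:split}
Every linking $\lambda$ on a $2$-group is an orthogonal sum
$\bigoplus_{l\geq1}\lambda_l$, where $\lambda_l$ is a block of level $l$ and
rank $\rho_l(\lambda)$.
\end{lem}

\begin{proof}
Let $2^l>1$ be the exponent of $G$, and view $B=2^l\lambda$ as a form with
values in $\Z/2^l\Z$. It takes an odd value, since otherwise $2^{l-1}G$ would
be orthogonal to $G$. Choose $x$ with $B(x,x)$ odd or, if there is none,
choose $x,y$ with $B(x,y)$ odd. The Gram matrix of the chosen elements lifts
to a matrix of one of the two shapes, and so is invertible modulo $2^l$. These
elements therefore form a $\Z/2^l\Z$-basis of a subgroup $H$ on which
$\lambda$ is elementary, and $G=H\oplus H^\perp$. Repeat with $H^\perp$.
\end{proof}

\begin{lem}\label{lem:gauss}
Let $\lambda=\bigoplus_l\lambda_l$, where $\lambda_l$ is a block of level $l$
with pair $(p_l,t_l)$. If $\lambda_k$ is odd, then $\sigma_k(\lambda)=\infty$.
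If $\lambda_k$ is even, then
\begin{equation}\label{eq:sigma}
\sigma_k(\lambda)=p_{k+1}+t_{k+2}+p_{k+3}+t_{k+4}+\cdots .
\end{equation}
\end{lem}

\begin{proof}
By multiplicativity we may assume that $\lambda$ is elementary, of level $l$
and matrix $M$. Then $\Gamma_k(\lambda)=2^{ld}g_{l-k+1}$, where $g_n$ is the
mean value of the periodic function $f_n(x)=e(x^\tr Mx/2^n)$ on $\Z^d$.
Clearly $g_n=1$ for $n\leq0$, and direct summation gives
\[
\begin{array}{llll}
\text{cyclic:}&g_1=0,&g_2=(1+i^a)/2,&g_3=e(a/8)/2;\\[2pt]
\text{binary:}&g_1=1,&g_2=(-1)^{ac}/2.&
\end{array}
\]
For all larger $n$ and all $y\in\Z^d$, the number $2^{n-4}y^\tr My$ is an
integer, so
\[
f_n(x+2^{n-2}y)=(-1)^{x^\tr My}f_n(x).
\]
Average over $x$ and $y$. Since $\det M$ is odd, only the vectors
$x\in2\Z^d$ contribute, and we get $g_n=2^{-d}g_{n-2}$. Hence, for $n\geq2$,
$g_n$ is a positive multiple of $e(p/8)$ if $n$ is even and of $e(t/8)$ if $n$
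is odd. Taking $n=l-k+1$ gives the lemma.
\end{proof}

Define subsets of $\Z/8\Z$ by
\begin{gather*}
\Podd(r)=\{r,\ r-2,\ \dots,\ -r\}\quad(r\geq1),\\
\Peven(0)=\{0\},\qquad \Peven(r)=\{0,4\}\quad(r=2,4,6,\dots).
\end{gather*}
For $r\geq3$, the set $\Podd(r)$ contains every residue with the parity
of $r$.

\begin{lem}\label{lem:range}
At any level, the pairs of the even blocks of even rank $r$ are exactly the
$(p,0)$ with $p\in\Peven(r)$. The pairs of the odd blocks of rank $r\geq1$ are
exactly the $(p,t)$ with $p\in\Podd(r)$ and $t\equiv p\pmod4$.
\end{lem}

\begin{proof}
The even case is immediate. An odd block of rank $r\leq2$ has only cyclic
summands, so $p$ is a sum of $r$ signs and lies in $\Podd(r)$. The remaining
restrictions follow from \eqref{eq:cong}. Conversely, write
$p=\varepsilon_1+\dots+\varepsilon_r$ with $\varepsilon_j=\pm1$. If
$t\equiv p\pmod4$, the diagonal block with entries
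$\varepsilon_1+(t-p),\varepsilon_2,\dots,\varepsilon_r$ has pair $(p,t)$.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}\label{subsec:proof}

We first restate the last two conditions. For a table satisfying $(1)$ and
$(2)$, put $P_l=\Peven(r(l))$ if $l$ is regular and $P_l=\Podd(r(l))$ if $l$
is singular. Then $(3)$ and $(4)$ are respectively equivalent to
\begin{enumerate}
\item[$(3')$] $s(m)\equiv s(m+1)\pmod4$ whenever $m$ and $m+1$ are regular;
\item[$(4')$] $s(l-1)-s(l+1)\in P_l$ whenever $l-1$ and $l+1$ are regular.
\end{enumerate}
Indeed, by $(2)$ the right side of $(3)$ is $2s(m+1)$ modulo $4$. Condition
$(4')$ is $(4)$ for the interval $\{l\}$, except when $l$ is singular with
$r(l)\geq3$, in which case it follows from $(1)$ and $(2)$. For a longer
interval, necessarily of type $\mathrm T_0$ or $\mathrm T_3$, condition $(4)$
follows by summing $(4')$ over $l=m+1,m+3,\dots,n-1$.

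\medskip\noindent
\textbf{Necessity.}
Let $T$ be the table of $\lambda=\bigoplus_l\lambda_l$, decomposed as in
Lemma~\ref{lem:split}. By Lemma~\ref{lem:gauss}, $m$ is regular exactly when
$\lambda_m$ is even, which gives $(1)$. For regular $m$, \eqref{eq:cong} and
\eqref{eq:sigma} give $s(m)\equiv\sum_{l>m}p_l\pmod4$. This implies $(2)$. It
also implies $(3')$, since $p_{m+1}\in\{0,4\}$ when $m+1$ is regular. Finally,
if $l-1$ and $l+1$ are regular, then
$s(l-1)-s(l+1)=p_l+t_{l+1}=p_l$, which lies in $P_l$ by Lemma~\ref{lem:range}.

\medskip\noindent
\textbf{Sufficiency.}
Let $T$ be a finite table satisfying $(1)$, $(2)$, $(3')$ and $(4')$. The
index $0$ lies outside the table and does not count as regular.

\smallskip\noindent
\emph{Residues modulo $4$.}
For $k\geq0$, define $h_k\in\Z/4\Z$ by
\[
h_k=\begin{cases}
s(k)&\text{if $k$ is regular},\\
s(k+1)&\text{if $k+1$ is regular},\\
\sum_{l>k}r(l)&\text{if neither is regular}.
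\end{cases}
\]
By $(3')$ this is unambiguous. By $(1)$ and $(2)$, $h_k$ always has the parity
of $\sum_{l>k}r(l)$. It follows that, for every $l\geq1$,
\begin{equation}\label{eq:lift}
h_{l-1}-h_l\ \text{ is the reduction modulo $4$ of an element of }P_l .
\end{equation}
Indeed, if $l$ is regular the difference is $0$. If $l$ is singular it has the
parity of $r(l)$, so it is the reduction of $r(l)$ or of $r(l)-2$.

\smallskip\noindent
\emph{Lifts modulo $8$.}
For each $l\geq1$ separately, choose a lift $u_{l-1}\in\Z/8\Z$ of $h_{l-1}$
and a lift $v_{l+1}\in\Z/8\Z$ of $h_l$ such that
\[
u_{l-1}-v_{l+1}\in P_l ,
\]
taking $u_{l-1}=s(l-1)$ if $l-1$ is regular and $v_{l+1}=s(l+1)$ if $l+1$ is
regular. If both lifts are prescribed, the requirement is $(4')$. Otherwise
one of them may be changed by $4$, and the requirement can be met by
\eqref{eq:lift}.

\smallskip\noindent
\emph{The blocks.}
Put
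\[
p_l=u_{l-1}-v_{l+1}\quad(l\geq1),\qquad t_l=v_l-u_l\quad(l\geq2).
\]
Then $p_l\in P_l$. For $l\geq2$ we have
$t_l\equiv h_{l-1}-h_l\equiv p_l\pmod4$, and $t_l=s(l)-s(l)=0$ if $l$ is
regular. Let $t_1$ be $0$ or $p_1$ according as $1$ is regular or singular. By
Lemma~\ref{lem:range} there is a block $\lambda_l$ of level $l$, rank $r(l)$
and pair $(p_l,t_l)$, which is even if $l$ is regular and odd if $l$ is
singular.

The linking $\lambda=\bigoplus_l\lambda_l$ has $\rho_k(\lambda)=r(k)$ for all
$k$, and $\sigma_k(\lambda)=\infty=s(k)$ for singular $k$. Moreover
$p_{k+1}+t_{k+2}=u_k-u_{k+2}$ for all $k\geq0$, and $u_k=0$ for large $k$. So
for regular $k$ the sum \eqref{eq:sigma} telescopes:
\[
\sigma_k(\lambda)=(u_k-u_{k+2})+(u_{k+2}-u_{k+4})+\cdots=u_k=s(k).
\]
Thus $T$ is admissible.\qed

\medskip\noindent
\textbf{Example.}
Let the nonzero columns of $T$ be $T(1)=(0,4)$ and $T(2)=T(3)=(1,\infty)$.
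Then $(h_0,h_1,h_2,h_3)=(0,0,1,0)$. For $l=1,2,3,4$ we may take the pairs
$(u_{l-1},v_{l+1})$ to be $(0,0)$, $(4,5)$, $(1,0)$, $(0,0)$. This gives
$(p_2,t_2)=(-1,-1)$ and $(p_3,t_3)=(1,5)$, that is, the linking
$-xx'/4+5yy'/8$ on $\Z/4\Z\oplus\Z/8\Z$. As required,
$\Gamma_1=(2-2i)\cdot4e(5/8)=-8\sqrt2$.

\subsection{Proof of Theorem \ref{th:quad}}

A quadratic form $q$ splits along the decomposition of $\lambda_q$ given by
Lemma~\ref{lem:split}. On an elementary summand of level $l$ we have
$2q(x)=2^{-l}x^\tr Mx$. After adding $2^l$ to some diagonal entries of $M$,
which preserves its shape, we may assume that $q(x)=2^{-l-1}x^\tr Mx$ holds on
the basis vectors, and hence everywhere on the summand. Conversely, this
formula defines a quadratic form on every elementary linking. Its Gauss sum is
$2^{ld}g_{l+1}$, so \eqref{eq:sigma} also holds for $k=0$, with $\sigma_0(q)$
on the left. The argument of \S\ref{subsec:proof} now applies word for word,
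with $0$ counted as a regular index.\qed

\end{document}
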